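\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hs}{\mathbb{H}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\numberwithin{equation}{section}

\title[One multiplier for the conformal wave equation on $\hs$]
{A one-multiplier proof of almost sharp scattering for the defocusing
conformal wave equation on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Ma's theorem that the radial defocusing
conformal wave equation on $\hs$, $d\geq3$, is globally well-posed and scatters
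for data in $H^{\frac12+\epsilon}\times H^{-\frac12+\epsilon}$. One explicit
Morawetz multiplier on the half-line supplies both the local theory and a
monotone modified energy. No dispersive or Strichartz estimate is used, all
dimensions are treated together, and the bound on the scattering norm is
polynomial.
\end{abstract}
\maketitle

\section{Introduction}

We consider real radial solutions of the defocusing conformal wave equation
\begin{equation}\label{eq:nlw}
\left\{\begin{aligned}
&u_{tt}-\Delta_{\hs}u+|u|^{p-1}u=0,\qquad p=1+\tfrac4{d-1},\quad d\geq3,\\
&(u,u_t)|_{t=0}=(u_0,u_1).
\end{aligned}\right.
\end{equation}
Put $q=p+1=\frac{2(d+1)}{d-1}$ and $\vec u=(u,u_t)$. Let $H^a$ be the radial
Sobolev space with norm $\|(-\Delta_{\hs})^{a/2}f\|_2$, and let
$\cH^a=H^a\times H^{a-1}$. The free wave propagator $S(t)$ is unitary on
every $\cH^a$.

\begin{defn}[Strong solutions]
A radial strong $H^s$ solution on an interval $I\ni0$ is a function $u$ with
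$\vec u\in C(I;\cH^s)$ and
\[
\vec u(t)=S(t)(u_0,u_1)-\int_0^tS(t-t')\big(0,|u|^{p-1}u(t')\big)\,dt'.
\]
\end{defn}

\begin{defn}[Well-posedness and scattering]
The problem is globally well-posed in $\cH^s$ if each datum in $\cH^s$ has a
unique radial strong $H^s$ solution on every interval $[-T,T]$, and the solution
map $\cH^s\to C([-T,T];\cH^s)$ is continuous. A solution scatters in $\cH^s$ if
$S(-t)\vec u(t)$ converges in $\cH^s$ as $t\to+\infty$ and as $t\to-\infty$.
\end{defn}

\subsection{Main results}
We reprove the main theorem of Ma \cite{Ma}, with an explicit bound.

\begin{thm}[Global well-posedness and scattering]\label{thm:main}
Let $d\geq3$, $\epsilon>0$ and $\epsilon_0=\min(\epsilon,\frac12)$. Then
\eqref{eq:nlw} is globally well-posed in $\cH^{\frac12+\epsilon_0}$, and for each
$T$ the solution map is Lipschitz on bounded sets. Every solution with data in
$\cH^{\frac12+\epsilon}$ scatters in $\cH^{\frac12+\epsilon_0}$ and satisfies
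\begin{equation}\label{eq:main}
\int_\R\int_{\hs}|u|^{\frac{2(d+1)}{d-1}}
\leq C_{d,\epsilon}\Big(1+\|(u_0,u_1)\|_{\cH^{\frac12+\epsilon}}^{2/\epsilon_0}\Big).
\end{equation}
\end{thm}

\begin{rem}
As in \cite{Ma}, we work in the radial class, and the issue is data below the
energy space. Smoother data are covered by the inclusion
$\cH^{\frac12+\epsilon}\subset\cH^1$; neither paper studies the propagation of
derivatives beyond the energy. From now on $0<\epsilon\leq\frac12$ and
$s=\frac12+\epsilon$.
\end{rem}

\begin{rem}
The proof in \cite{Ma} derives weighted Strichartz estimates from Euclidean
Klein--Gordon estimates and Kato smoothing. It then adds four Morawetz potentials
to the energy and bounds eight interaction terms, distinguishing small from large
$r$ and $d\leq5$ from $d>5$. Here one potential replaces the four and also
replaces the Strichartz theory. The interaction is absorbed by one pointwise
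inequality, valid for all $r$ and $d$. The only outside results used are the
textbook facts recalled in Section~\ref{sec:prelim}.
\end{rem}

\subsection{Review of background}
The Euclidean version of \eqref{eq:nlw} is critical at $s=\frac12$, and no
conserved quantity is known to control the $\cH^s$ norm for $s<1$. The exponent
$\frac12$ is also the threshold for the Sobolev embedding into $L^\infty$ on the
line. For radial $u\in H^s$ with $s>\frac12$, the coefficient $|u|^{p-1}$ is
therefore less singular than $r^{-2}$ at the origin, and on $\hs$ it decays
exponentially. Potentials of this size can be handled by weighted $L^2$
estimates, which come from integration by parts.

\subsection{Review of past results}
Strichartz estimates and small data results on $\hs$ can be found in Anker and
Pierfelice \cite{AP}, and Morawetz estimates in Ionescu and Staffilani \cite{IS}
and Shen and Staffilani \cite{SS}. Before \cite{Ma}, Ma \cite{Ma0} treated
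$\mathbb H^3$ for $s>\frac{182}{201}$. In Euclidean space Dodson \cite{D1,D2}
proved radial scattering at the critical regularity.

We keep two ideas from \cite{Ma}. The first is Bourgain's Fourier truncation
\cite{B}, applied to wave equations in \cite{KPV,GP}. The second is to correct the
energy of the low frequency part by a Morawetz potential, as Dodson also does in
\cite{D1}. Placing the power $\frac2{d-1}$ of the rough part in a weighted
$L^\infty$ space is a device that appears in \cite{D2}.

The linear tools also have precedents. The weight $(r/(1+r))^\delta$ is that of
Hidano, Wang and Yokoyama \cite{HWY}, who follow \cite{St,MS}. We complete a
square as in the virial argument of Kowalczyk, Martel and Mu\~noz \cite{KMM}.
Hidano, Jiang, Lee and Wang \cite{HJLW} base a rough radial local theory on local
energy and radial Sobolev estimates, and Wang \cite{W} lowers the regularity in
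such estimates by duality and interpolation. Recently Dai and Wang \cite{DW}
proved local energy estimates for the shifted wave operator on $\hs$ by
multipliers, with applications to small data. Our contribution is the observation
that one multiplier of this kind proves the whole large data theorem.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} moves the problem to the half-line.
Section~\ref{sec:mor} proves the Morawetz inequality and its linear consequences.
Section~\ref{sec:gwp} proves Theorem~\ref{thm:main}, and Section~\ref{sec:future}
comments on the limits of the method.

\section{Preliminaries}\label{sec:prelim}

Implicit constants depend only on $d$ and $\epsilon$. We fix
\[
\rho=\frac{d-1}2,\quad \sigma=\frac{1+\epsilon}2,\quad
\delta=\frac{\epsilon}{d-1},\quad
\tau(r)=\frac r{1+r},\quad m(r)=\frac{\tau^{\delta-1}}{(1+r)^4}.
\]
Thus $\rho\geq1$, $\frac12<\sigma<s\leq1$, $0<\delta\leq\frac14$, and $m$ is
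integrable. An integral without limits is taken over $(0,\infty)$ with respect to
$dr$.

\subsection{Analysis on $\hs$}
Radial functions have volume element $\sinh^{2\rho}r\,dr$, up to a constant that
we suppress, and on them $\Delta_{\hs}=\partial_r^2+2\rho\coth r\,\partial_r$. The
map $u\mapsto w=u\sinh^\rho r$ is unitary onto $L^2(0,\infty)$ and turns
$-\Delta_{\hs}$ into
\[
L=-\partial_r^2+U,\qquad U=\rho^2+\frac{\rho(\rho-1)}{\sinh^2r}.
\]
We transfer $H^a$, $\cH^a$ and $S(t)$ by this map. Since $\rho(p-1)=2$, equation
\eqref{eq:nlw} becomes
\begin{equation}\label{eq:w}
w_{tt}+Lw+\cN(w)=0,\qquad \cN(w)=V_w\,w,\qquad V_w=\frac{|w|^{p-1}}{\sinh^2r},
\end{equation}
and
\[
\int_{\hs}|u|^q=\int P(w),\qquad P(w)=V_w\,w^2=\frac{|w|^q}{\sinh^2r}.
\]
We will use the elementary inequalities
\begin{equation}\label{eq:geom}
U'\leq0,\qquad 1\leq U\lesssim\tau^{-2},\qquad \sinh r\gtrsim r(1+r),\qquad
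2\coth r\geq\tau^{-1}.
\end{equation}

Call $w$ a \emph{test function} if the corresponding $u$ is smooth, radial and
compactly supported in $\hs$ (locally uniformly in $t$, if it depends on $t$).
Then $w=O(r^\rho)$ and $w_r=O(r^{\rho-1})$ at the origin. Test functions are dense
in $H^a$ for $a\leq2$. By finite speed of propagation, a linear wave whose data and
source are test functions is again a test function.

\subsection{Sobolev spaces}
We have $\|w\|_{H^1}^2=\int(w_r^2+Uw^2)$. In particular $L\geq1$, so the $H^a$ norms
increase with $a$. We use the following standard facts.
\begin{itemize}
\item (Hardy) $\int r^{-2}w^2\leq4\int w_r^2$ if $w\in H^1(\R)$ and $w(0)=0$.
\item (Sobolev) $H^\sigma(\R)$ embeds in the space of bounded functions that are
H\"older continuous of order $\sigma-\frac12$.
\item (Interpolation, \cite[Chapter 5]{BL}) If a linear map of weighted spaces
$L^2(\alpha_j)\to L^2(\beta_j)$ has norm at most $C$ for $j=0,1$, then it has norm
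at most $C$ from $L^2(\alpha_0^{1-a}\alpha_1^a)$ to $L^2(\beta_0^{1-a}\beta_1^a)$
for $0<a<1$. By the spectral theorem, this applies to the scale $H^a$.
\end{itemize}

\begin{lem}[Radial Sobolev embedding]\label{lem:sob}
We have $\|w/\tau\|_2\lesssim\|w\|_{H^1}$ and
\begin{equation}\label{eq:V}
|w|\lesssim\|w\|_{H^\sigma}\,\tau^{\epsilon/2},\qquad
V_w\lesssim\|w\|_{H^\sigma}^{p-1}\,\tau^{\delta-1}m.
\end{equation}
\end{lem}

\begin{proof}
Test functions vanish at $r=0$ and $U\geq1$. Hence extension by zero is bounded
from $H^1$ to $H^1(\R)$, and Hardy's inequality gives the first claim. The
extension is also bounded from $H^0$ to $L^2(\R)$, hence from $H^\sigma$ to
$H^\sigma(\R)$. The extended function is bounded, H\"older continuous of order
$\epsilon/2$, and zero at the origin, which gives the bound on $|w|$. Finally
$(p-1)\epsilon/2=2\delta$, and $\sinh^{-2}r\lesssim\tau^{-1-\delta}m$ by
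\eqref{eq:geom}.
\end{proof}

\subsection{Weighted spacetime norms}
For a time interval $I$ and $a\in\R$, define
\begin{gather*}
\|w\|_{X_a}=\|m^{1/2}\tau^{-a}w\|_{L^2(I\times(0,\infty))},\qquad
\|G\|_{Y_a}=\|m^{-1/2}\tau^{1-a}G\|_{L^2(I\times(0,\infty))},\\
\|w\|_{Z_a}=\sup_{t\in I}\|\vec w(t)\|_{\cH^a}+\|w\|_{X_a}.
\end{gather*}
Membership in $Z_a$ includes $\vec w\in C(I;\cH^a)$. All three norms increase with
$a$, and $Y_a$ is the dual of $X_{1-a}$. Lemma~\ref{lem:sob} has two consequences.
First, since $m$ is integrable,
\begin{equation}\label{eq:short}
\|w\|_{X_0}\lesssim|I|^{1/2}\sup_{t\in I}\|w(t)\|_{H^\sigma}.
\end{equation}
Second, $|\cN(w)-\cN(\tilde w)|\lesssim(V_w+V_{\tilde w})|w-\tilde w|$. So if
$\|w(t)\|_{H^\sigma},\|\tilde w(t)\|_{H^\sigma}\leq R$ on $I$, then for every $a$
\begin{equation}\label{eq:N}
\|\cN(w)-\cN(\tilde w)\|_{Y_a}\lesssim R^{p-1}\|w-\tilde w\|_{X_{a-\delta}}.
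\end{equation}

\section{Morawetz Estimates}\label{sec:mor}

This section concerns the linear equation
\begin{equation}\label{eq:lin}
w_{tt}+Lw=G.
\end{equation}
For a small constant $\mu>0$, define the multiplier $\Lambda$ and the Morawetz
potential $M$ by
\[
h=\tau^\delta,\qquad k=\tfrac12h'-\mu m,\qquad
\Lambda w=hw_r+kw,\qquad M[w]=\int w_t\,\Lambda w .
\]
Note that $h'=\delta r^{\delta-1}(1+r)^{-1-\delta}=\delta(1+r)^2m$. We write
\[
|\partial w|^2=w_t^2+w_r^2+\tau^{-2}w^2 .
\]
Then $|\Lambda w|\lesssim|\partial w|$, and
$\|\partial w\|_2\lesssim\|\vec w\|_{\cH^1}$ by Lemma~\ref{lem:sob}.

\begin{lem}[Morawetz inequality]\label{lem:mor}
We can fix $\mu>0$ so that $k\geq h'/q$ and every test function solving
\eqref{eq:lin} satisfies
\begin{equation}\label{eq:mor}
\frac d{dt}M[w]+\mu\int m|\partial w|^2\leq\int G\,\Lambda w .
\end{equation}
\end{lem}

\begin{proof}
We have $\frac d{dt}M[w]=\int w_t\Lambda w_t+\int(w_{rr}-Uw+G)\Lambda w$. In the
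integrations by parts below, all boundary terms at the origin are
$O(r^{\delta+2\rho-2})$ and so vanish. We find
\begin{align*}
\int w_t\,\Lambda w_t&=-\mu\int mw_t^2,\\
\int w_{rr}\,\Lambda w&=-\int(h'-\mu m)w_r^2-\int(\tfrac12h''-\mu m')ww_r,\\
-\int Uw\,\Lambda w&=\int(\tfrac12hU'+\mu mU)w^2 .
\end{align*}
Set $b=h''/(2h')$ and $J=\int h'(w_r^2+bww_r)$. Since $U'\leq0$,
\begin{equation}\label{eq:dM}
\frac d{dt}M[w]+\mu\int mw_t^2+J
\leq\int G\,\Lambda w+\mu\int\big(mw_r^2+m'ww_r+mUw^2\big).
\end{equation}
Adding $\frac12(h'bw^2)_r$ to the integrand of $J$ completes the square:
\[
J=\int h'\Big((w_r+bw)^2+\tfrac12b'w^2\Big),\qquad
b=-\frac{1-\delta}{2r}-\frac{1+\delta}{2(1+r)} .
\]
Here $|b|\leq1/r$ and $b'\geq1/(4r^2)$. Therefore
\[
J\gtrsim\int h'\big(w_r^2+r^{-2}w^2\big)\geq\delta W,\qquad
W=\int m\big(w_r^2+\tau^{-2}w^2\big).
\]
As $|m'|\lesssim m/\tau$ and $U\lesssim\tau^{-2}$, the last integral in
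\eqref{eq:dM} is $O(W)$. These constants do not depend on $\mu$, so \eqref{eq:mor}
holds for small $\mu$. Taking also $\mu\leq\delta(\frac12-\frac1q)$ gives
$k\geq h'/q$.
\end{proof}

For $w$ independent of $t$, \eqref{eq:mor} yields
$\int m\tau^{-2}w^2\lesssim\|Lw\|_2\|w\|_{H^1}\leq\|w\|_{H^2}^2$. By duality,
$Y_0\subset L^2(I;H^{-2})$. Thus for compact $I$ and $G\in Y_0$, Duhamel's formula
defines the solution of \eqref{eq:lin}, continuously in $G$ with values in
$C(I;\cH^{-1})$. This is the solution meant below. By \eqref{eq:short} and
\eqref{eq:N}, every radial strong $H^\sigma$ solution of \eqref{eq:w} is of this
form.

Now fix a constant $K$ so large that
\[
Q[w]=\tfrac K2\|\vec w\|_{\cH^1}^2+M[w]\sim\|\vec w\|_{\cH^1}^2 .
\]

\begin{cor}\label{cor:energy}
Let $I=[0,T]$, $\vec w(0)\in\cH^1$ and $G\in Y_1$. Then $w\in Z_1$, and
\begin{gather}
Q[w](T)+\mu\|\partial w\|_{X_0}^2\leq Q[w](0)+\int_0^T\!\!\int G\,(Kw_t+\Lambda w),
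\label{eq:Q}\\
\sup_I\|\vec w\|_{\cH^1}+\|\partial w\|_{X_0}\lesssim\|\vec w(0)\|_{\cH^1}+\|G\|_{Y_1}.
\label{eq:LE}
\end{gather}
\end{cor}

\begin{proof}
For test functions, \eqref{eq:Q} follows from \eqref{eq:mor} and
$\frac d{dt}\frac12\|\vec w\|_{\cH^1}^2=\int Gw_t$. Its last term is
$O(\|G\|_{Y_1}\|\partial w\|_{X_0})$, which gives \eqref{eq:LE}. In general,
approximate the data in $\cH^1$ and the source in $Y_1$ by test functions.
Applying \eqref{eq:LE} to differences shows that every term converges.
\end{proof}

\begin{cor}\label{cor:lin}
For $0\leq a\leq1$ and any interval $I\ni0$, the solution of \eqref{eq:lin} with
$\vec w(0)\in\cH^a$ and $G\in Y_a$ lies in $Z_a$, and
\begin{equation}\label{eq:Za}
\|w\|_{Z_a}\lesssim\|\vec w(0)\|_{\cH^a}+\|G\|_{Y_a}.
\end{equation}
If $I=\R$, then $w$ scatters in $\cH^a$.
\end{cor}

\begin{proof}
By time reversal and exhaustion it suffices to prove \eqref{eq:Za} on $[0,T]$.
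The bound on $\|w\|_{X_1}$ is contained in \eqref{eq:LE}. We bound $\|w\|_{X_0}$ in
two steps.

If $G=0$, then $w=y_t$, where $y$ is the free wave with data
$(-L^{-1}w_t(0),w(0))$. So \eqref{eq:LE}, applied to $y$, gives
$\|w\|_{X_0}\lesssim\|\vec w(0)\|_{\cH^0}$.

If the data vanish, then
$w=\Gamma G=\int_0^tL^{-1/2}\sin((t-t')\sqrt L)\,G(t')\,dt'$. We know that
$\Gamma$ maps $Y_1$ to $X_1$, so its adjoint maps $X_1^*=Y_0$ to $Y_1^*=X_0$. The
adjoint is $\Gamma$ conjugated by the reflection $t\mapsto T-t$. Hence
$\|w\|_{X_0}\lesssim\|G\|_{Y_0}$.

Interpolation now bounds $\|w\|_{X_a}$ for all $0\leq a\leq1$. In particular
$\cos(t\sqrt L)$ and $\sin(t\sqrt L)$ map $H^{1-a}$ to $X_{1-a}$. The dual statement
gives, for $t_1<t_2$,
\[
\|S(-t_2)\vec w(t_2)-S(-t_1)\vec w(t_1)\|_{\cH^a}
=\Big\|\int_{t_1}^{t_2}S(-t)(0,G(t))\,dt\Big\|_{\cH^a}
\lesssim\|G\|_{Y_a([t_1,t_2])}.
\]
This proves the $\cH^a$ bound, continuity in time, and scattering.
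\end{proof}

\section{Global Well-posedness and Scattering}\label{sec:gwp}

In this section a \emph{solution} is a radial strong $H^\sigma$ solution of
\eqref{eq:w}.

\subsection{Local theory}

\begin{lem}\label{lem:local}
\textup{(i)} Each $\phi\in\cH^\sigma$ is the datum of a solution on $I=[-T,T]$
with $\|w\|_{Z_\sigma}\lesssim\|\phi\|_{\cH^\sigma}$, where $T>0$ depends only on an
upper bound for $\|\phi\|_{\cH^\sigma}$. If this norm is small enough, we can take
$I=\R$.

\textup{(ii)} Let $w,\tilde w$ be solutions on $I\ni0$ whose $H^\sigma$ norms are at
most $R$. Let $y=w-\tilde w$, and suppose $\vec y(0)\in\cH^a$ with
$\sigma\leq a\leq1$. If $y\in X_0$, then $y\in Z_a$ and
\begin{equation}\label{eq:gain}
\|y\|_{Z_a}\leq C_R\big(\|\vec y(0)\|_{\cH^a}+\|y\|_{X_0}\big).
\end{equation}
If $I$ is compact, then $y\in X_0$ automatically, and
\begin{equation}\label{eq:lip}
\|y\|_{Z_a}\leq C_{R,|I|}\|\vec y(0)\|_{\cH^a}.
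\end{equation}
In particular, solutions are unique.
\end{lem}

\begin{proof}
(i) Let $\theta=\delta/\sigma$. By H\"older's inequality and \eqref{eq:short},
\[
\|y\|_{X_{\sigma-\delta}}\leq\|y\|_{X_0}^\theta\|y\|_{X_\sigma}^{1-\theta}
\lesssim\min(1,|I|)^{\theta/2}\|y\|_{Z_\sigma}\qquad(y\in Z_\sigma).
\]
By \eqref{eq:Za} and \eqref{eq:N}, the Duhamel map is therefore a contraction of
the ball of radius $R=C\|\phi\|_{\cH^\sigma}$ in $Z_\sigma$ whenever
$R^{p-1}\min(1,|I|)^{\theta/2}$ is small.

(ii) For $0\leq a'\leq a$, the same two estimates show that $y\in X_{a'-\delta}$
implies $y\in Z_{a'}$, with
\[
\|y\|_{Z_{a'}}\lesssim\|\vec y(0)\|_{\cH^a}+R^{p-1}\|y\|_{X_{a'-\delta}} .
\]
Starting from $X_0$, we reach \eqref{eq:gain} in $\lceil a/\delta\rceil$ steps. If
$I$ is compact, then $y\in X_0$ by \eqref{eq:short}. On intervals that are short in
terms of $R$, \eqref{eq:short} also lets us absorb the last term of
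\eqref{eq:gain}. Dividing $I$ into such intervals gives \eqref{eq:lip}.
\end{proof}

\subsection{Fourier truncation and the modified energy}
Let $\phi\in\cH^s$ have norm $A>0$, and let $w$ be the solution with datum $\phi$
on its maximal forward interval $[0,T^*)$. Let $\eta=\eta(d,\epsilon)$ be a small
constant, chosen below, and put $\lambda=(A/\eta)^{2/\epsilon}$. Split $\phi$ by the
spectral projection $\Pi=\mathbf 1_{[0,\lambda]}(\sqrt L)$. The spectral theorem
gives
\begin{equation}\label{eq:split}
\|(1-\Pi)\phi\|_{\cH^\sigma}\leq\lambda^{-\epsilon/2}A=\eta,\qquad
\|\Pi\phi\|_{\cH^1}\leq\lambda^{\frac12-\epsilon}A=\eta^{2-\frac1\epsilon}A^{\frac1\epsilon-1}.
\end{equation}
By Lemma~\ref{lem:local}(i), the solution $z$ with datum $(1-\Pi)\phi$ is global,
and
\begin{equation}\label{eq:z}
\|z\|_{Z_\sigma(\R)}\lesssim\eta .
\end{equation}
The difference $v=w-z$ has datum $\Pi\phi\in\cH^1$. By Lemma~\ref{lem:local}(ii),
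$v\in Z_1([0,T])$ for every $T<T^*$.

\begin{defn}[Modified energy]
For $0\leq t<T^*$, set
\[
\cE(t)=Q[v](t)+\frac Kq\int P(v(t)).
\]
This is $K$ times the nonlinear energy of $v$, plus $M[v]$.
\end{defn}

\begin{prop}\label{prop:core}
There are $\eta,c>0$, depending only on $d$ and $\epsilon$, such that for all
$T<T^*$
\[
\cE(T)+cD(T)\leq\cE(0),\qquad
D(T)=\int_0^T\!\!\int\Big(m|\partial v|^2+\tau^{\delta-1}P(v)\Big).
\]
\end{prop}

We first deduce the theorem from the proposition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\|v(0)\|_{H^\sigma}\leq A$ and $\tau^{\delta-1}m\leq\tau^{-2}$,
Lemma~\ref{lem:sob} gives $\int P(v(0))\lesssim A^{p-1}\|v(0)\|_{H^1}^2$. By
\eqref{eq:split} and $p\leq3$,
\[
\cE(0)\lesssim(1+A^{p-1})A^{\frac2\epsilon-2}\lesssim B,\qquad B=1+A^{2/\epsilon}.
\]
Proposition~\ref{prop:core} now yields
\begin{equation}\label{eq:vbound}
\|v\|_{Z_1([0,T^*))}^2+\int_0^{T^*}\!\!\int P(v)\lesssim B .
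\end{equation}
With \eqref{eq:z}, this bounds $w=v+z$ in $Z_\sigma([0,T^*))$. Hence $T^*=\infty$ by
Lemma~\ref{lem:local}(i). The same argument applies to negative times, so
\begin{equation}\label{eq:wbound}
\|w\|_{Z_\sigma(\R)}^2\lesssim B .
\end{equation}

By \eqref{eq:V} and \eqref{eq:z} we have $P(z)=V_zz^2\lesssim m\tau^{-1}z^2$. So the
spacetime integral of $P(z)$ is $O(\|z\|_{X_{1/2}}^2)=O(1)$. Since
$P(w)\lesssim P(v)+P(z)$, the bound \eqref{eq:main} follows from \eqref{eq:vbound}.

Next apply \eqref{eq:gain} with $I=\R$, $\tilde w=0$ and $a=s$, which
\eqref{eq:wbound} allows. It gives $w\in Z_s(\R)$, so $w$ is a global strong $H^s$
solution. Then $\cN(w)\in Y_s(\R)$ by \eqref{eq:N}, and $w$ scatters in $\cH^s$ by
Corollary~\ref{cor:lin}. Finally, \eqref{eq:lip} with $a=s$ gives uniqueness and,
in view of \eqref{eq:wbound}, Lipschitz dependence on bounded sets of data.
\end{proof}

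\begin{proof}[Proof of Proposition~\ref{prop:core}]
The function $v$ solves
\[
v_{tt}+Lv=-\cN(v)+\cR,\qquad \cR=\cN(v)+\cN(z)-\cN(v+z).
\]
Work on $[0,T]$, where $v\in Z_1$. By \eqref{eq:N}, both $\cN(v)$ and $\cR$ lie in
$Y_1$, so Corollary~\ref{cor:energy} applies. By \eqref{eq:V}, $\tau^{-1}P(v)$ is at
most a constant (depending on $v$ and $T$) times $m\tau^{-2}v^2$, so it is
integrable in spacetime. In particular $D(T)<\infty$, and all the spacetime
integrals below converge absolutely.

\emph{The defocusing term.} We have
\[
q\,\cN(v)v_t=\partial_tP(v),\qquad q\,\cN(v)v_r=\partial_rP(v)+2\coth r\,P(v).
\]
For almost every $t$, the function $\tau^{-1}P(v)$ is integrable in $r$, so $P(v)$
tends to zero along sequences $r\to0$ and $r\to\infty$. We may therefore integrate
by parts. Using $k\geq h'/q$ and \eqref{eq:geom},
\[
\int\cN(v)\,\Lambda v=\int\Big(\frac2q\,h\coth r+k-\frac{h'}q\Big)P(v)
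\geq\frac1q\int\tau^{\delta-1}P(v).
\]
Inserting this and the identity for $\cN(v)v_t$ into \eqref{eq:Q}, we obtain
\begin{equation}\label{eq:almost}
\cE(T)+2cD(T)\leq\cE(0)+C\int_0^T\!\!\int|\cR|\,|\partial v|,
\end{equation}
where $2c=\min(\mu,\frac1q)$ and $C=C(d,\epsilon)$.

\emph{The interaction.} Where $|v|\leq|z|$, the mean value theorem gives
$|\cR|\sinh^2r\lesssim|z|^{p-1}|v|$. Where $|z|\leq|v|$, it gives
$|\cR|\sinh^2r\lesssim|z||v|^{p-1}\leq|z|^{\frac{p-1}2}|v|^{\frac{p+1}2}$, because
$p\leq3$. Hence everywhere
\[
|\cR|\lesssim V_z|v|+\big(V_zP(v)\big)^{1/2}.
\]
Put $\kappa=\eta^{(p-1)/2}\leq1$. By \eqref{eq:V} and \eqref{eq:z},
$V_z\lesssim\kappa^2\tau^{\delta-1}m$. As $\tau^{\delta-1}|v|\leq|\partial v|$, we get
the pointwise bound
\begin{align*}
|\cR|\,|\partial v|
&\lesssim\kappa^2m|\partial v|^2
+\kappa\big(m|\partial v|^2\big)^{1/2}\big(\tau^{\delta-1}P(v)\big)^{1/2}\\
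&\lesssim\kappa\big(m|\partial v|^2+\tau^{\delta-1}P(v)\big).
\end{align*}
The constants depend only on $d$ and $\epsilon$. For $\eta$ small enough, the last
term of \eqref{eq:almost} is thus at most $cD(T)$, and the proposition follows.
\end{proof}

\section{Directions for future investigation}\label{sec:future}

1. \emph{The critical space.} The argument does not reach $\epsilon=0$, a case also
left open in \cite{Ma}. There the pointwise bound \eqref{eq:V} fails, and the
multiplier degenerates because $h'=0$ when $\delta=0$.

2. \emph{Nonradial data.} Without symmetry, $|u|^{p-1}$ is no longer dominated by a
fixed weight. Both \eqref{eq:N} and the absorption of the interaction rest on that
domination, so a different idea would be needed.

\begin{thebibliography}{99}

\bibitem{AP} J.-P. Anker and V. Pierfelice,
\emph{Wave and Klein--Gordon equations on hyperbolic spaces},
Anal. PDE \textbf{7} (2014), 953--995.

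\bibitem{BL} J. Bergh and J. L\"ofstr\"om,
\emph{Interpolation spaces: an introduction}, Springer, 1976.

\bibitem{B} J. Bourgain,
\emph{Refinements of Strichartz' inequality and applications to 2D-NLS with
critical nonlinearity}, Int. Math. Res. Not. (1998), 253--283.

\bibitem{DW} W. Dai and C. Wang,
\emph{Global existence for quasilinear wave equations on hyperbolic space},
arXiv:2607.16063.

\bibitem{D1} B. Dodson,
\emph{Global well-posedness and scattering for the radial, defocusing, cubic
nonlinear wave equation}, arXiv:1809.08284.

\bibitem{D2} B. Dodson,
\emph{Sharp global well-posedness and scattering for the radial conformal
nonlinear wave equation}, arXiv:2305.15633.

\bibitem{GP} I. Gallagher and F. Planchon,
\emph{On global solutions to a defocusing semi-linear wave equation},
Rev. Mat. Iberoam. \textbf{19} (2003), 161--177.

\bibitem{HJLW} K. Hidano, J.-C. Jiang, S. Lee and C. Wang,
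\emph{Weighted fractional chain rule and nonlinear wave equations with minimal
regularity}, arXiv:1605.06748.

\bibitem{HWY} K. Hidano, C. Wang and K. Yokoyama,
\emph{On almost global existence and local well posedness for some 3-D
quasi-linear wave equations}, Adv. Differential Equations \textbf{17} (2012),
267--306.

\bibitem{IS} A. D. Ionescu and G. Staffilani,
\emph{Semilinear Schr\"odinger flows on hyperbolic spaces: scattering in $H^1$},
Math. Ann. \textbf{345} (2009), 133--158.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega,
\emph{Global well-posedness for semi-linear wave equations},
Comm. Partial Differential Equations \textbf{25} (2000), 1741--1752.

\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz,
\emph{Nonexistence of small, odd breathers for a class of nonlinear wave
equations}, arXiv:1607.06421.

\bibitem{Ma0} C. Ma,
\emph{On the Fourier truncation method for the rough data cubic defocusing NLW on
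$\mathbb H^3$}, arXiv:2303.00852.

\bibitem{Ma} C. Ma,
\emph{Almost sharp global wellposedness and scattering for the defocusing
conformal wave equation on the hyperbolic space}, arXiv:2306.04162.

\bibitem{MS} J. Metcalfe and C. D. Sogge,
\emph{Long-time existence of quasilinear wave equations exterior to star-shaped
obstacles via energy methods}, SIAM J. Math. Anal. \textbf{38} (2006), 188--209.

\bibitem{SS} R. Shen and G. Staffilani,
\emph{A semi-linear shifted wave equation on the hyperbolic spaces with
application on a quintic wave equation on $\R^2$},
Trans. Amer. Math. Soc. \textbf{368} (2016), 2809--2864.

\bibitem{St} J. Sterbenz,
\emph{Angular regularity and Strichartz estimates for the wave equation}, with an
appendix by I. Rodnianski, Int. Math. Res. Not. (2005), 187--231.

\bibitem{W} C. Wang,
\emph{Sharp local well-posedness for quasilinear wave equations with spherical
symmetry}, arXiv:2003.13592.

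\end{thebibliography}

\end{document}
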